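\documentclass[reqno,12pt]{amsart}

\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[text={6.4in,8.6in},centering]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}
\numberwithin{equation}{section}

\newtheorem*{main}{Main Theorem}
\newtheorem*{main2}{Main Theorem for large area}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\del}{\overline{\partial}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\renewcommand{\P}{\mathcal P}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\dist}{\mathrm{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[The Berry holonomy of vortices]{A short proof of the holonomy theorem for Ginzburg--Landau vortices}
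\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Nagy's theorem on the Berry holonomy of critically coupled Ginzburg--Landau vortices on a closed surface. It consists of an exact formula for the holonomy, obtained from Stokes' theorem, and one estimate for a scalar linear equation. The proof gives rates of convergence and allows the vortices to collide.
\end{abstract}

\maketitle

\section*{Introduction}

At critical coupling, the minimizers of the Ginzburg--Landau energy on a closed surface $\Sigma$ solve the $\tau$-vortex equations. The unknowns are a unitary connection $\nabla$ and a section $\Phi$ of a Hermitian line bundle of degree $d>0$. For $\tau>\tau_0=4\pi d/\mathrm{Area}(\Sigma)$, a solution is determined up to gauge by the zeros of $\Phi$, and the moduli space $\M_\tau$ is the symmetric product $\Sym^d(\Sigma)$ \cite{Br,GP}.

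The solutions form a principal bundle over $\M_\tau$. The directions $L^2$-orthogonal to the gauge orbits define a connection on it, named after Berry \cite{Be}. The holonomy around a loop $\Gamma$ of divisors is a gauge transformation $g_\tau:\Sigma\to\mathrm U(1)$. As $\Gamma$ is traversed, the divisor points trace out a 1-cycle $\sh(\Gamma)$ in $\Sigma$, the \emph{shadow} of $\Gamma$. Nagy \cite{N} described the holonomy in terms of this cycle.

\begin{main}
Let $\Gamma$ be a smooth loop in $\Sym^d(\Sigma)$, and let $g_\tau$ be its Berry holonomy. As $\tau\to\infty$:
\begin{enumerate}
\item {\rm [Convergence]} On every compact subset of $\Sigma-\sh(\Gamma)$, $g_\tau\to1$ in $C^1$.
\item {\rm [Crossing]} If a smooth path $j:[0,1]\to\Sigma$ crosses $\sh(\Gamma)$ once, transversally and positively, and $g_\tau\circ j=\exp(2\pi i\varphi_\tau)$ with $\varphi_\tau$ continuous, then $\varphi_\tau(1)-\varphi_\tau(0)\to1$.
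\item {\rm [Concentration]} The forms $\frac1{2\pi i}g_\tau^{-1}dg_\tau$ converge to $\sh(\Gamma)$ as 1-currents.
\end{enumerate}
Moreover, for every $\tau>\tau_0$:
\begin{enumerate}
\item[(4)] {\rm [Duality]} The map $\hol_\star:H_1(\Sigma;\Z)\to H^1(\Sigma;\Z)$ that sends $[\sh(\Gamma)]$ to $[g_\tau]$ is Poincar\'e duality.
\end{enumerate}
\end{main}

The proof in \cite{N}, the only earlier one we know, builds approximate tangent vectors to $\M_\tau$ and corrects them using Taubes's decay and Green's function estimates. With a concentration theorem of Hong, Jost and Struwe, it then finds the asymptotic Berry curvature. Statement (2) is obtained by integrating the curvature over a disk and splicing loops, and (3) and (4) are deduced case by case.

None of these steps is needed here. Along a horizontal lift of $\Gamma$, consider the function $\eta=\dot\Phi/\Phi$. Its integral over time is a logarithm $2\pi iu_\tau$ of $g_\tau$ away from the shadow, and Stokes' theorem gives the identity of currents
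\[
\tfrac1{2\pi i}\,g_\tau^{-1}dg_\tau=\sh(\Gamma)+du_\tau .
\]
This proves (4) with no estimate at all, and reduces (1)--(3) to the smallness of $\eta$. The function $\eta$ solves $(\Delta+|\Phi|^2)\eta=0$, with simple poles at the moving zeros. We estimate it using only two facts about the potential: $|\Phi|^2\le\tau$ and $\int(\tau-|\Phi|^2)=4\pi d$. The errors are exponentially small in $\sqrt\tau$ in (1) and (2), and $O(\tau^{-1/2})$ in (3). No constant depends on the distances between the zeros, so loops with collisions are treated directly.

Several ingredients are borrowed. The function $\eta$ and its equation come from the work of Strachan \cite{St} and Samols \cite{Sa} on the metric of $\M_\tau$; see also \cite{RS}. The exponential weight is Agmon's \cite{Ag}. A coercivity estimate similar to Lemma~\ref{lem:coer} is proved on 3-manifolds, by a different argument, in \cite[Section 2.2]{BGH}. The identity above is of Poincar\'e--Lelong type. Its topological content reflects the known identification of the universal vortex bundle with the line bundle of the universal divisor; see \cite{Pe,ER}. What we add is the use of this identity, together with a direct bound on $\eta$, to obtain the whole theorem.

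Section~\ref{sec:vor} fixes conventions and derives the properties of $\eta$. Section~\ref{sec:dec} contains the estimate. Section~\ref{sec:hol} proves the identity and the Main Theorem, and Section~\ref{sec:area} restates the result for large area.

\section{Vortices on Closed Surfaces}\label{sec:vor}

\subsection{The vortex equations}

Let $\Sigma$ be a closed, connected, oriented Riemannian surface with area form $\omega$, and let $L\to\Sigma$ be a Hermitian line bundle of degree $d>0$. We write $\Delta=d^*d$, and $\psi\overline\Phi$ for the Hermitian product of two sections. Functions are integrated against $\omega$, and $\|\cdot\|_p$ is the $L^p$-norm on $\Sigma$. The \emph{$\tau$-vortex equations} are
\begin{equation}\label{eq:vor}
i\,{*F_\nabla}=\tfrac12\left(\tau-|\Phi|^2\right),\qquad \del_\nabla\Phi=0 .
\end{equation}
The gauge group $\G$ acts on the space $\P_\tau$ of solutions by $g(\nabla,\Phi)=(\nabla-g^{-1}dg,\,g\Phi)$. We always assume $\tau>\tau_0$.

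As in \cite{N}, we take as given the description of the moduli space on which the statement of the theorem rests \cite{Br,GP}: $\P_\tau$ is a smooth principal $\G$-bundle over $\M_\tau=\P_\tau/\G$, and the divisor of $\Phi$ gives a diffeomorphism $\M_\tau\cong\Sym^d(\Sigma)$. Local coordinates on $\Sym^d(\Sigma)$ are the coefficients of the monic polynomials that define a divisor in holomorphic charts.

\begin{lem}\label{lem:pot}
For every solution of \eqref{eq:vor}, the function $V=|\Phi|^2$ satisfies
\[
0\le V\le\tau,\qquad \int_\Sigma(\tau-V)=4\pi d .
\]
\end{lem}

\begin{proof}
These facts are standard \cite{Br}. The integral follows from $\int_\Sigma iF_\nabla=2\pi d$, and shows that $V\not\equiv0$. Since $\Phi$ is holomorphic, $\Delta\log V=2i\,{*F_\nabla}=\tau-V$ where $V>0$. At a maximum of $V$ the left-hand side is non-negative.
\end{proof}

In particular, $\Delta+V$ is invertible on $C^\infty(\Sigma)$.

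\subsection{The shadow of a loop}

Let $\Gamma:[0,1]\to\Sym^d(\Sigma)$ be a smooth loop. Write $\Gamma(t)$ as the divisor with points $\gamma_1(t),\dots,\gamma_d(t)$, where the paths $\gamma_k$ are continuous. The \emph{shadow} $\sh(\Gamma)$ is the 1-cycle formed by the non-constant $\gamma_k$. We use the same symbol for the union of their images.

If the points never collide, which is the case in which \cite{N} defines the shadow, the $\gamma_k$ are smooth. In general, the roots of a smooth path of monic polynomials on a compact interval can be labeled continuously \cite[II, Theorem 5.2]{K}, and every continuous root is absolutely continuous \cite[Theorem 1]{PR}. These two results are used only to make sense of the shadow when there are collisions. In all cases the shadow has finite length $\ell=\sum_k\int_0^1|\dot\gamma_k|\,dt$, and hence zero area. We call $t$ a \emph{good time} if all the $\gamma_k$ are differentiable at $t$. Almost every time is good.

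As in \cite{N}, a 1-form $\beta$ and the shadow define the currents
\[
b\mapsto\int_\Sigma\beta\wedge b,\qquad\qquad b\mapsto\int_{\sh(\Gamma)}b=\sum_k\int_0^1b(\dot\gamma_k)\,dt .
\]
We choose the other signs to match. A closed form $\beta$ is \emph{Poincar\'e dual} to the shadow if these two currents agree on closed forms $b$. At a \emph{transverse, positive crossing} of a path $j$, the shadow is locally an embedded arc of multiplicity one, and the velocity of $j$ followed by the tangent of the arc is a positive basis. Thus $j$ passes from the left of the arc to its right.

\subsection{Horizontal lifts}

Let $(\nabla_t,\Phi_t)$ be a path in $\P_\tau$ over $\Gamma$, smooth on $\Sigma\times[0,1]$. Write $\dot\nabla=a=i\alpha$ and $\dot\Phi=\psi$. Differentiating \eqref{eq:vor} gives
\begin{equation}\label{eq:lin}
{*d\alpha}=\Re(\psi\overline\Phi),\qquad \del_\nabla\psi+a^{0,1}\Phi=0 .
\end{equation}
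The path is \emph{horizontal} if $(a,\psi)$ is $L^2$-orthogonal to $(-i\,df,\,if\Phi)$ for all real functions $f$, that is, if
\begin{equation}\label{eq:hor}
d^*\alpha=\Im(\psi\overline\Phi).
\end{equation}
Any smooth lift becomes horizontal after a gauge transformation $\exp(i\int_0^tf_s\,ds)$, because the resulting equation for $f_t$ has the invertible operator $\Delta+|\Phi_t|^2$. From now on the path is horizontal. The \emph{Berry holonomy} $g_\tau$ is defined by $(\nabla_1,\Phi_1)=g_\tau(\nabla_0,\Phi_0)$, so that
\begin{equation}\label{eq:hol}
\Phi_1=g_\tau\Phi_0,\qquad g_\tau^{-1}dg_\tau=-\int_0^1a_t\,dt .
\end{equation}
It does not depend on the initial point of the lift, since $\G$ is Abelian. Its class $[g_\tau]\in H^1(\Sigma;\Z)$ is represented by the real closed form $\frac1{2\pi i}g_\tau^{-1}dg_\tau$.

Away from the zeros of $\Phi_t$, define the complex function $\eta_t=\psi_t/\Phi_t$.

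\begin{lem}\label{lem:eta}
The function $\eta$ has the following properties.
\begin{enumerate}
\item[(a)] Away from the zeros of $\Phi_t$, we have $\del\eta_t=-a_t^{0,1}$ and $(\Delta+|\Phi_t|^2)\eta_t=0$.
\item[(b)] Let $z$ be a holomorphic coordinate near $x_0$, and put $z_k=z\circ\gamma_k$. Near $(x_0,t_0)$, at good times,
\[
\eta_t=-\sum_{k\,:\,\gamma_k(t_0)=x_0}\frac{\dot z_k(t)}{z-z_k(t)}+\big(\text{a smooth function of }(z,t)\big).
\]
In particular, $\eta\in L^1(\Sigma\times[0,1])$.
\item[(c)] The function
\[
u_\tau=\frac1{2\pi i}\int_0^1\eta_t\,dt
\]
is integrable on $\Sigma$. On $\Sigma-\sh(\Gamma)$ it is smooth and real, and $g_\tau=\exp(2\pi iu_\tau)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The first equation follows from \eqref{eq:lin} and $\del_\nabla\Phi=0$. Take a coordinate $z=x+iy$ in which the metric is $\lambda|dz|^2$, and write $\alpha=\alpha_1dx+\alpha_2dy$. Then $\partial_{\bar z}\eta=-\frac i2(\alpha_1+i\alpha_2)$, so \eqref{eq:lin} and \eqref{eq:hor} give
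\[
\Delta\eta=-\frac4\lambda\,\partial_z\partial_{\bar z}\eta=\frac i\lambda(\partial_x-i\partial_y)(\alpha_1+i\alpha_2)=-({*d\alpha}+i\,d^*\alpha)=-\psi\overline\Phi=-|\Phi|^2\eta .
\]

(b) Choose a closed coordinate disk $U$ centered at $x_0$ on which $\Phi_{t_0}$ has no zero other than possibly $x_0$. For $t$ near $t_0$, the polynomial $P_t=\prod(z-z_k(t))$, with the product over the indicated $k$, has smooth coefficients. Solving a $\del$-equation with the Cauchy kernel gives a $\del_{\nabla_t}$-holomorphic frame $s_t$ of $L$ near $U$ that is smooth in $t$. The function $\Phi_t/(P_ts_t)$ is holomorphic and nowhere zero on $U$. It is smooth in $t$ on $\partial U$, hence also inside by Cauchy's formula. So $\Phi_t=P_te_t$, with $e_t$ nowhere zero and smooth in $(z,t)$, and $\eta=\dot P/P+\dot e/e$. This is the stated formula. Integrability follows because $1/|z|$ and $\dot z_k$ are locally integrable.

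(c) Integrability follows from (b). If $x_0\notin\sh(\Gamma)$, then $P_t$ does not depend on $t$, so $\eta$ extends smoothly to $(\Sigma-\sh(\Gamma))\times[0,1]$. Integrating $\dot\Phi=\eta\Phi$ there gives $\Phi_1=\exp(2\pi iu_\tau)\Phi_0$. Hence $g_\tau=\exp(2\pi iu_\tau)$ where $\Phi_0\ne0$, and by continuity on all of $\Sigma-\sh(\Gamma)$. Finally, $u_\tau$ is real because $|g_\tau|=1$.
\end{proof}

\section{The Decay of Horizontal Vectors}\label{sec:dec}

In this section $\tau$ is large. The threshold for $\tau$ and the positive constants $C,K,c,\delta$ depend only on $d$ and the Riemannian surface $\Sigma$. The value of $C$ may change from line to line. Fix a solution of \eqref{eq:vor}, put $V=|\Phi|^2$, and let
\[
Q(f)=\int_\Sigma\left(|df|^2+V|f|^2\right).
\]

\begin{lem}\label{lem:coer}
There is a constant $K\ge1$ such that, for all $f\in W^{1,2}(\Sigma)$,
\[
\tau\|f\|_2^2+\sqrt\tau\,\|f\|_4^2\le K\,Q(f).
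\]
\end{lem}

\begin{proof}
The Sobolev embedding $W^{1,1}\subset L^2$, applied to $|f|^2$, gives Ladyzhenskaya's inequality $\|f\|_4^2\le C\|f\|_2(\|df\|_2+\|f\|_2)$. With $N=\sqrt\tau\|f\|_2$, it implies
\begin{equation}\label{eq:lady}
\sqrt\tau\,\|f\|_4^2\le CN\,Q(f)^{1/2}+C\tau^{-1/2}N^2 .
\end{equation}
By Lemma~\ref{lem:pot}, $\|\tau-V\|_2^2\le4\pi d\,\tau$. Therefore
\[
N^2=\int_\Sigma V|f|^2+\int_\Sigma(\tau-V)|f|^2\le Q(f)+\sqrt{4\pi d\,\tau}\,\|f\|_4^2 .
\]
Inserting \eqref{eq:lady} gives $N^2\le CQ(f)$ for large $\tau$. Then \eqref{eq:lady} bounds the other term.
\end{proof}

\begin{thm}[Decay of $\eta$]\label{thm:dec}
Let $t$ be a good time, and put $r_k=\dist(\gamma_k(t),\cdot)$. Then
\[
|\eta_t|\le C\sum_k|\dot\gamma_k(t)|\,\frac{e^{-c\sqrt\tau\,r_k}}{r_k},\qquad
|d\eta_t|\le C\sum_k|\dot\gamma_k(t)|\,\frac{e^{-c\sqrt\tau\,r_k}}{r_k^2},
\]
where terms with $\dot\gamma_k(t)=0$ are omitted.
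\end{thm}

\begin{proof}
Put $V=|\Phi_t|^2$ and $\ep=\tau^{-1/2}$. By compactness, every $p\in\Sigma$ is the center of a holomorphic coordinate $z_p$ onto the unit disk in which the metric is $\lambda|dz_p|^2$ with $C^{-1}\le\lambda\le C$. Fix a smooth cutoff function $\chi$, supported in the unit disk and equal to $1$ near $0$.

\emph{Reduction to one pole.} Let $p$ be a zero of $\Phi_t$, let $v\in T_p\Sigma$, and write $z=z_p$ and $r=\dist(p,\cdot)$. Define, on $\Sigma-\{p\}$,
\[
\sigma=-\chi(z/\ep)\,\frac{dz(v)}{z},\qquad F=-(\Delta+V)\sigma .
\]
Since $1/z$ is harmonic and $V$ is a smooth multiple of $|z|^2$, the function $F$ extends smoothly over $p$. Both $\sigma$ and $F$ are supported in $\{|z|\le\ep\}$. There, as $V\le\tau$,
\begin{equation}\label{eq:F}
|\sigma|\le C|v|/|z|,\qquad |F|\le C\tau|v|/|z| .
\end{equation}
Let $\xi$ be the smooth solution of $(\Delta+V)\xi=F$. Then $\zeta=\sigma+\xi$ solves $(\Delta+V)\zeta=0$ away from $p$.

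Let $\zeta_k$ be this function for $(p,v)=(\gamma_k(t),\dot\gamma_k(t))$. A change of holomorphic coordinate alters $dz(v)/(z-z(p))$ by a holomorphic function. So Lemma~\ref{lem:eta} shows that $\eta_t-\sum_k\zeta_k$ is smooth on $\Sigma$ and lies in the kernel of $\Delta+V$. Hence $\eta_t=\sum_k\zeta_k$, and it suffices to estimate $\zeta$.

\emph{A weighted bound.} Let $E=e^{\delta\sqrt\tau\,r}$, where $\delta^2K=\frac12$. This Lipschitz function satisfies $|dE|\le\delta\sqrt\tau E$, and is bounded by $C$ on $\{|z|\le\ep\}$. By \eqref{eq:F},
\[
\|EF\|_{4/3}\le C\tau|v|\,\ep^{1/2}=C\tau^{3/4}|v| .
\]
Multiply $(\Delta+V)\xi=F$ by $E^2\bar\xi$ and integrate by parts. H\"older's inequality and Lemma~\ref{lem:coer} give
\begin{align*}
Q(E\xi)&=\Re\int_\Sigma E^2F\bar\xi+\int_\Sigma|dE|^2|\xi|^2\\
&\le\|EF\|_{4/3}\|E\xi\|_4+\delta^2\tau\|E\xi\|_2^2
\;\le\;C\sqrt\tau\,|v|\,Q(E\xi)^{1/2}+\tfrac12Q(E\xi).
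\end{align*}
Thus $Q(E\xi)\le C\tau|v|^2$. Using Lemma~\ref{lem:coer} once more,
\begin{equation}\label{eq:agmon}
\|E\xi\|_2\le C|v| .
\end{equation}

\emph{The pointwise bound.} Fix $x\ne p$. Let $B=\{|z_x|<\rho\}$, where $\rho$ is a small fixed multiple of $\min(r(x),\ep)$. On $B$ we have $r\ge r(x)/2$ and $E\ge E(x)/C$, and \eqref{eq:F} gives $E|\sigma|\le C|v|/\rho$. Together with \eqref{eq:agmon}, this yields $\|\zeta\|_{L^2(B)}\le C|v|/E(x)$.

In the coordinate $z_x/\rho$, the function $\zeta$ solves $\Delta_0\zeta=q\zeta$ on the unit disk, where $\Delta_0$ is the flat Laplacian and $|q|=\rho^2\lambda V\le C$. Any such solution satisfies $|\zeta(0)|+|d\zeta(0)|\le C\|\zeta\|_{L^2}$. This follows from the interior $W^{2,p}$-estimate \cite[Theorem 9.11]{GT} with $p=2$ and then $p=4$, and the embeddings $W^{2,2}\subset L^4$ and $W^{2,4}\subset C^1$. Scaling back,
\[
|\zeta(x)|+\rho\,|d\zeta(x)|\le C|v|\,\rho^{-1}e^{-\delta\sqrt\tau\,r(x)} .
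\]
Since $\rho^{-1}\le C(1+\sqrt\tau\,r(x))/r(x)$, the theorem follows with $c=\delta/2$.
\end{proof}

\section{The Berry Holonomy}\label{sec:hol}

The next theorem is the identity of currents from the introduction. It does not use Section~\ref{sec:dec}.

\begin{thm}[The holonomy formula]\label{thm:id}
For every $\tau>\tau_0$ and every smooth 1-form $b$,
\begin{equation}\label{eq:id}
\frac1{2\pi i}\int_\Sigma g_\tau^{-1}dg_\tau\wedge b=\int_{\sh(\Gamma)}b-\int_\Sigma u_\tau\,db .
\end{equation}
\end{thm}

\begin{proof}
All three terms are real when $b$ is real, so by complex conjugation it suffices to treat $b$ of type $(1,0)$. Let $t$ be a good time. Away from the zeros of $\Phi_t$, Lemma~\ref{lem:eta}(a) gives
\[
-a_t\wedge b=d\eta_t\wedge b=d(\eta_tb)-\eta_t\,db .
\]
Integrate over the complement of small disks around the zeros, and let the disks shrink. By Stokes' theorem and Lemma~\ref{lem:eta}(b),
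\[
-\int_\Sigma a_t\wedge b=2\pi i\sum_kb(\dot\gamma_k(t))-\int_\Sigma\eta_t\,db .
\]
Now integrate over $t$, using \eqref{eq:hol} and Fubini's theorem.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $ds$ be arc length along the shadow, counted with multiplicity, and let $r$ be the distance from $x$ to the point of integration. Integrating Theorem~\ref{thm:dec} over $t$ gives, for large $\tau$ and $x\notin\sh(\Gamma)$,
\begin{equation}\label{eq:u}
|u_\tau(x)|\le C\int_{\sh(\Gamma)}\frac{e^{-c\sqrt\tau\,r}}{r}\,ds,\qquad
|du_\tau(x)|\le C\int_{\sh(\Gamma)}\frac{e^{-c\sqrt\tau\,r}}{r^2}\,ds .
\end{equation}

\emph{Statement (1).} On a compact set at distance $R>0$ from the shadow, we have $g_\tau=\exp(2\pi iu_\tau)$, and \eqref{eq:u} gives $R|u_\tau|+R^2|du_\tau|\le C\ell\,e^{-c\sqrt\tau R}$.

\emph{Statement (2).} Choose a small disk $U$ around the crossing point that the shadow cuts into a left half $U_-$ and a right half $U_+$. Write $g_\tau=\exp(2\pi if)$ on $U$, with $f$ smooth. By Lemma~\ref{lem:eta}(c), $f-u_\tau$ equals an integer $n_\pm$ on $U_\pm$. For $b$ compactly supported in $U$, the left-hand side of \eqref{eq:id} is $-\int_Uf\,db$. Hence
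\[
\int_{\sh(\Gamma)}b=-n_-\int_{U_-}db-n_+\int_{U_+}db=(n_+-n_-)\int_{\sh(\Gamma)}b ,
\]
so $n_+-n_-=1$. The integer-valued function $\varphi_\tau-u_\tau\circ j$ is therefore constant before and after the crossing, and jumps by $1$ there. This means that
\[
\varphi_\tau(1)-\varphi_\tau(0)=1+u_\tau(j(1))-u_\tau(j(0)),
\]
and the last two terms tend to $0$ by \eqref{eq:u}.

\emph{Statement (3).} The integral of $e^{-c\sqrt\tau\,r}/r$ over $x\in\Sigma$ is at most $C\tau^{-1/2}$. So \eqref{eq:u} gives $\|u_\tau\|_1\le C\ell\,\tau^{-1/2}$, and by \eqref{eq:id},
\[
\left|\frac1{2\pi i}\int_\Sigma g_\tau^{-1}dg_\tau\wedge b-\int_{\sh(\Gamma)}b\,\right|\le C\ell\,\tau^{-1/2}\,\|db\|_\infty .
\]

\emph{Statement (4).} For closed $b$ the last term of \eqref{eq:id} vanishes. So for every $\tau>\tau_0$, the class $[g_\tau]$ is Poincar\'e dual to $[\sh(\Gamma)]$ in real cohomology. The same holds over $\Z$, because $H^1(\Sigma;\Z)$ is torsion-free. Every class in $H_1(\Sigma;\Z)$ is the shadow of a loop that moves a single divisor point. Hence $\hol_\star$ is well defined and equals Poincar\'e duality.
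\end{proof}

\begin{rem}
In \cite{N} the shadow is a union of immersed loops, and forms are completed in the $W^{1,2}$-norm. For such shadows, (3) also holds in the norm of the dual of $W^{1,2}$. Indeed, $\int_{\sh(\Gamma)}r^{-1/2}ds$ is then bounded uniformly in $x$. So \eqref{eq:u} and the Cauchy--Schwarz inequality give
\[
|u_\tau(x)|^2\le C_\Gamma\int_{\sh(\Gamma)}r^{-3/2}e^{-2c\sqrt\tau\,r}\,ds ,
\]
and therefore $\|u_\tau\|_2^2=O(\tau^{-1/4})$. The last term of \eqref{eq:id} is at most $\|u_\tau\|_2\|db\|_2$.
\end{rem}

\begin{rem}
Suppose that the shadow is the oriented boundary of a disk $B$. Then \eqref{eq:id} shows that $u_\tau-1_B$ agrees almost everywhere with a smooth function $f_\tau$, and $g_\tau=\exp(2\pi if_\tau)$. Thus $f_\tau$ tends to $0$ outside $B$ and to $-1$ inside, as the sign in (3) requires. The value $+1$, quoted after the statement of the theorem in \cite{N}, belongs to the inverse of the holonomy defined by \eqref{eq:hol}.
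\end{rem}

\section{The Large Area Limit}\label{sec:area}

Fix $\tau=1$ and replace $\omega$ by $\kappa^2\omega$, where $\kappa^2>\tau_0$. The map $(\nabla,\Phi)\mapsto(\nabla,\kappa\Phi)$ takes solutions of the rescaled equations bijectively to solutions of \eqref{eq:vor} with $\tau=\kappa^2$. It commutes with $\G$ and preserves divisors. It also preserves the $L^2$-metric, because the $L^2$-norm of 1-forms on a surface is conformally invariant. The two Berry holonomies therefore coincide, which gives the second form of the theorem in \cite{N}.

\begin{main2}
For the $1$-vortex equations on $(\Sigma,\kappa^2\omega)$, Statements (1)--(3) hold as $\kappa\to\infty$, and Statement (4) holds whenever $\kappa^2>\tau_0$.
\end{main2}

\begin{thebibliography}{99}

\bibitem{Ag} S. Agmon, \emph{Lectures on exponential decay of solutions of second-order elliptic equations}, Mathematical Notes 29, Princeton University Press, 1982.

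\bibitem{BGH} M. Badran, M. A. M. Guaraco and A. Halavati, \emph{Integral curvature estimates and geodesic limits for stable abelian Higgs fields}, arXiv:2609.21893.

\bibitem{Be} M. V. Berry, \emph{Quantal phase factors accompanying adiabatic changes}, Proc. Roy. Soc. London A \textbf{392} (1984), 45--57.

\bibitem{Br} S. B. Bradlow, \emph{Vortices in holomorphic line bundles over closed K\"ahler manifolds}, Comm. Math. Phys. \textbf{135} (1990), 1--17.

\bibitem{ER} D. Eriksson and N. M. Rom\~ao, \emph{K\"ahler quantization of vortex moduli}, arXiv:1612.08505.

\bibitem{GP} O. Garc\'ia-Prada, \emph{A direct existence proof for the vortex equations over a compact Riemann surface}, Bull. London Math. Soc. \textbf{26} (1994), 88--96.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{K} T. Kato, \emph{Perturbation theory for linear operators}, 2nd ed., Springer, 1976.

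\bibitem{N} \'A. Nagy, \emph{The Berry connection of the Ginzburg--Landau vortices}, Comm. Math. Phys. \textbf{350} (2017), 105--128; arXiv:1511.00512.

\bibitem{PR} A. Parusi\'nski and A. Rainer, \emph{Optimal Sobolev regularity of roots of polynomials}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{51} (2018), 1343--1387; arXiv:1506.01512.

\bibitem{Pe} T. Perutz, \emph{Symplectic fibrations and the abelian vortex equations}, Comm. Math. Phys. \textbf{278} (2008), 289--306; arXiv:math/0606063.

\bibitem{RS} N. M. Rom\~ao and J. M. Speight, \emph{The geometry of the space of BPS vortex-antivortex pairs}, arXiv:1807.00712.

\bibitem{Sa} T. M. Samols, \emph{Vortex scattering}, Comm. Math. Phys. \textbf{145} (1992), 149--179.

\bibitem{St} I. A. B. Strachan, \emph{Low-velocity scattering of vortices in a modified Abelian Higgs model}, J. Math. Phys. \textbf{33} (1992), 102--110.

\end{thebibliography}

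\end{document}
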